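\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\def\Ascr{{\mathcal A}}
\def\Cscr{{\mathcal C}}
\def\Escr{{\mathcal E}}
\def\Fscr{{\mathcal F}}
\def\Oscr{{\mathcal O}}
\def\Sscr{{\mathcal S}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\ee{{\mathbf e}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\SL{\operatorname{SL}}
\def\rk{\operatorname{rk}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\title[Relations between mutations]{Relations between mutations of exceptional collections on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the stabilizer in the braid group of a full exceptional collection on a del Pezzo surface is generated by squares and cubes of half twists. Thus all relations between mutations follow from the braid relations and two evident relations for exceptional pairs. The same holds for the standard collection on the blow-up of the plane in any number of very general points. The proof uses arc diagrams labeled by Farey triangles.
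\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of results}
Let $X$ be a smooth projective rational surface over $\CC$ and let $n$ be the rank of $K_0(X)$. The braid group $B_n$ acts by mutations on the full exceptional collections in $D^b(X)$ \cite{Bondal}. We always consider such collections up to shifts of their members. If $X$ is a del Pezzo surface then the action is transitive, by a fundamental theorem of Kuleshov and Orlov \cite{KO}. So the full exceptional collections form a coset space of $B_n$, and to describe this space one has to know the stabilizer of one of them.

For $\PP^2$ the stabilizer is trivial (see e.g.\ \cite{Bridgeland}). On other surfaces there are two evident ways in which a braid can fix a collection $\EE=(\Escr_1,\ldots,\Escr_n)$.
\begin{enumerate}
\item[(R1)] If $\Hom^\bullet(\Escr_i,\Escr_{i+1})=0$ then $\sigma_i^2\EE=\EE$.
\item[(R2)] If $\dim\Hom^\bullet(\Escr_i,\Escr_{i+1})=1$ then $\sigma_i^3\EE=\EE$.
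\end{enumerate}
More generally, if (R1) or (R2) applies to $b\EE$ for some $b\in B_n$ then $b^{-1}\sigma_i^2b$, respectively $b^{-1}\sigma_i^3b$, fixes $\EE$. We call these braids the \emph{elementary relations} of~$\EE$.

In \cite[\S4.2]{OU} Okawa and Uehara point out that the action is not free for $\PP^1\times\PP^1$. They ask what the stabilizer is, and whether it acts through autoequivalences when the quadric degenerates to the Hirzebruch surface $\Sigma_2$. Both questions make sense for all del Pezzo surfaces, and we answer them in that generality.

\begin{theorem}[Theorem \ref{th:main}\eqref{it:cat}]\label{th:intro1}
The stabilizer of a full exceptional collection on a del Pezzo surface is generated by its elementary relations.
\end{theorem}

Equivalently, the mutation graph becomes simply connected after we attach $2$-cells for the braid relations and for (R1) and (R2).

\begin{example}
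On $\PP^1\times\PP^1$ only (R1) occurs, and the stabilizer is a free group of infinite rank (see \S\ref{sec:quadric}). On the blow-up of $\PP^2$ in one point only (R2) occurs. On the blow-up in two or more points both occur.
\end{example}

Our argument is an induction on the number of points blown up, and it does not stop at eight. Call the orbit of Orlov's collection \eqref{eq:standard} the \emph{standard orbit}.

\begin{theorem}[Theorem \ref{th:main}\eqref{it:cat}]
Let $X$ be the blow-up of $\PP^2$ in any number of very general points. The stabilizer of a collection in the standard orbit is generated by its elementary relations.
\end{theorem}

Both theorems are deduced from a statement about $K_0(X)$ which does not depend on the position of the points. For special positions a braid may fix the classes of a collection without fixing the collection. The following result, which covers all weak del Pezzo surfaces, says how such braids act.

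\begin{theorem}[Theorem \ref{th:main}\eqref{it:twist}]\label{th:intro3}
Assume that $X$ has a smooth connected anticanonical curve. Two collections in the standard orbit which have the same classes in $K_0(X)$ differ by a product of squares of spherical twists and their inverses.
\end{theorem}

\subsection{Related work and method}
Most earlier work on this action concerns its orbits; see \cite{KO,IOU} and, for the numerical problem, \cite{Krah}. For $\Sigma_2$ Theorem \ref{th:intro3} is contained in \cite{IOU}. Nordskova and Van den Bergh prove in \cite{NV2} that the action is free on Fano threefolds with a full exceptional collection of length four, by comparing it with the Hurwitz action on tuples in a free group. In \cite{NV1} they compute the Hurwitz stabilizer of any tuple of free generators, with repetitions allowed. The case of the quadric in Theorem \ref{th:intro1} is a quick consequence of their result. As far as we know, the stabilizer has not been determined before for any blow-up of the plane.

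For blow-ups we have to work with tuples of transvections in $\SL_2(\ZZ)$. In the del Pezzo case these are the monodromies of the mirror Lefschetz fibration \cite{AKO}, although we make no use of mirror symmetry. We encode them by arc diagrams in a disc, and we pass from one diagram to another by reconnecting arcs. Reconnection is also the basic step in \cite{NV1}. Our diagrams come from transversality, as in \cite{Culler}, and they are close relatives of the charts of \cite{KMMW} and the skeletons of \cite{Degtyarev}. We use them to prove that the arcs which correspond to torsion sheaves, taken modulo elementary relations, form a connected graph (with a modification in degree seven). Then we identify this graph with the graph of $(-1)$-curves on $X$.

\section{Preliminaries and statement of the main results}
\subsection{Mutations}
We write $K$ for the canonical class of $X$ and put $d=K^2=12-n$. A basis $\ee=(e_1,\ldots,e_n)$ of $K_0(X)$ is \emph{exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $i<j$. We consider such bases up to the signs of their members. The generator $\sigma_i$ replaces $(\Escr_i,\Escr_{i+1})$ by $(\Escr_{i+1},R_{\Escr_{i+1}}\Escr_i)$, and on bases it is given by
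\[
(e_i,e_{i+1})\mapsto (e_{i+1},\,e_i-\chi(e_i,e_{i+1})e_{i+1}).
\]
Let $G(\ee)\subset B_n$ be the stabilizer of $\ee$. Let $N(\ee)$ be the subgroup generated by the braids
\[
b^{-1}\sigma_i^{2+h}b\qquad\text{for which}\qquad h:=|\chi((b\ee)_i,(b\ee)_{i+1})|\in\{0,1\}.
\]
Then $N(\ee)$ is a normal subgroup of $G(\ee)$. Whether the two groups are equal depends only on the orbit of $\ee$.

For $e\in K_0(X)$ put $\deg e=-K\cdot c_1(e)$ and $v(e)=(\rk e,\deg e)\in\ZZ^2$. If $\langle-,-\rangle$ is the determinant on $\ZZ^2$ then Riemann-Roch gives
\begin{equation}\label{eq:RR}
\chi(e,e')-\chi(e',e)=\langle v(e),v(e')\rangle.
\end{equation}
Define $T_v\in\SL_2(\ZZ)$ by $T_v(x)=x-\langle v,x\rangle v$. By \eqref{eq:RR} the map $\ee\mapsto (T_{v(e_i)})_i$ takes mutations to the Hurwitz action
\begin{equation}\label{eq:hurwitz}
(g_i,g_{i+1})\mapsto(g_{i+1},\,g_{i+1}^{-1}g_ig_{i+1}).
\end{equation}

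\subsection{Rational surfaces}\label{sec:surfaces}
If $\pi:X\to X'$ contracts a $(-1)$-curve $C$ then $D^b(X)=\langle\Oscr_C(-1),\pi^*D^b(X')\rangle$ \cite{Orlov}. So on an iterated blow-up of $\PP^2$ we have the \emph{standard collection}
\begin{equation}\label{eq:standard}
(\Oscr_{E_r}(-1),\ldots,\Oscr_{E_1}(-1),\Oscr,\Oscr(H),\Oscr(2H)),
\end{equation}
where derived pullbacks are understood. On $\Sigma_0=\PP^1\times\PP^1$ and on $\Sigma_2$ the standard collection is $(\Oscr,\Oscr(F),\Oscr(S),\Oscr(S+F))$, where $F$ is a fiber and $S$ is the class with $S\cdot F=1$, $S^2=-2$. The classes of the standard collection form the \emph{standard basis}. Its Gram matrix depends only on $r$, and it is the same for $\Sigma_0$ and $\Sigma_2$. Every rational surface with a smooth connected anticanonical curve is one of the surfaces just listed.

We will use the following theorem.
\begin{theorem}[\cite{KO}]\label{th:KO}
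On a del Pezzo surface every exceptional object is a shift of a vector bundle or of a line bundle on a $(-1)$-curve. Every exceptional collection extends to a full one, and $B_n$ acts transitively on the full ones.
\end{theorem}

Let $X_r$ be the blow-up of $\PP^2$ in $r$ very general points. For $r\ge3$ let $W_r$ be the Coxeter group generated by the reflections $s_0,s_1,\ldots,s_{r-1}$ of $\Pic X_r$ in the classes $H-E_1-E_2-E_3$, $E_1-E_2,\ldots,E_{r-1}-E_r$. The classes of the $(-1)$-curves on $X_r$ form the orbit $W_rE_r$ \cite{Nagata,DO}. For $r\ge4$ the stabilizer of $E_r$ is $W_{r-1}$, because $E_r$ is orthogonal to all simple roots but the last, and hence defines a point of the closed fundamental chamber. For $r\le2$ we put $W_r=1$.

The group $W_r$ acts on $K_0(X_r)$ through $c_1$, fixing $\rk$ and $\operatorname{ch}_2$. We let $\Gamma_r$ be the group of isometries of $K_0(X_r)$ generated by $W_r$ and the twists by line bundles.

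\subsection{Main result}
\begin{theorem}\label{th:main}
Let $X$ be $\Sigma_0$, $\Sigma_2$ or an iterated blow-up of $\PP^2$. Let $\EE$ be in the orbit of the standard collection and let $\ee$ be the corresponding basis.
\begin{enumerate}
\item\label{it:num} We have $G(\ee)=N(\ee)$.
\item\label{it:cat} If $X$ is a del Pezzo surface, or $X=X_r$ with $r$ arbitrary, then the stabilizer of $\EE$ equals $G(\ee)$ and is generated by the elementary relations of $\EE$.
\item\label{it:twist} If $X$ has a smooth connected anticanonical curve and $g\in G(\ee)$ then $g\EE=\Phi\EE$ for some $\Phi$ in the group generated by the squares of spherical twists.
\end{enumerate}
\end{theorem}
It suffices to prove \eqref{it:num} for the standard bases of $\Sigma_0$ and $X_r$. This is done in \S\ref{sec:quadric} and \S\ref{sec:proof}. We first explain why \eqref{it:num} implies the other two statements.

\subsection{From bases to collections}
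\begin{lemma}\label{lem:pair}
Let $Y\subset X$ be a smooth connected anticanonical curve. Let $\EE$ be in the standard orbit and put $(\Escr,\Fscr)=(\Escr_i,\Escr_{i+1})$. Then either
\begin{equation}\label{eq:pure}
\dim\Hom^\bullet(\Escr,\Fscr)=|\chi(\Escr,\Fscr)|,
\end{equation}
or $\chi(\Escr,\Fscr)=0$ and $\sigma_i\EE=T_\Sscr\EE$, where $T_\Sscr$ is the twist \cite{ST} by a spherical object $\Sscr$ whose support is disjoint from $Y$.
\end{lemma}
\begin{proof}
By Serre duality $\Hom^\bullet(\Escr,\Fscr(K))=0$, so restriction to $Y$ is an isomorphism on $\Hom^\bullet(\Escr,\Fscr)$. Hence mutations restrict to spherical twists on $Y$ and their inverses (compare \cite[\S2]{NV2}). The members of the standard collection restrict to line bundles and skyscraper sheaves. It follows that $\Escr|_Y$ and $\Fscr|_Y$ are spherical, so after shifting they are stable sheaves on the elliptic curve $Y$. If they are not isomorphic then $\Hom^\bullet$ between them lives in at most one degree, and \eqref{eq:pure} holds.

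Otherwise $\Hom^\bullet(\Escr,\Fscr)=\CC\oplus\CC[-1]$, and the cone $\Sscr$ of the non-zero map $\Escr\to\Fscr$ restricts to zero on $Y$. So $\Sscr(K)\cong\Sscr$. The long exact sequences give $\Hom^\bullet(\Sscr,\Escr)=\CC[-1]$ and $\Hom^\bullet(\Sscr,\Sscr)=\CC\oplus\CC[-2]$. Thus $\Sscr$ is spherical and $T_\Sscr\Escr=\Fscr$. For $j\ne i,i+1$ the object $\Escr_j$ is orthogonal to $\Sscr$ on one side, hence on both, and so $T_\Sscr$ fixes it. The full collections $T_\Sscr\EE$ and $\sigma_i\EE$ therefore agree in all places but possibly one, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\eqref{it:cat}\eqref{it:twist}, assuming \eqref{it:num}]
Autoequivalences commute with mutations, so the braids $g$ which satisfy the conclusion of \eqref{it:twist} form a subgroup. By Lemma \ref{lem:pair}, (R1) and (R2) it contains the generators of $N(\ee)$. This proves \eqref{it:twist}.

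For \eqref{it:cat} it is enough to show that \eqref{eq:pure} holds throughout the standard orbit, since then the generators of $N(\ee)$ are precisely the elementary relations. The object $\Sscr$ in Lemma \ref{lem:pair} has $\chi(\Sscr,\Sscr)=2$, so its support is not finite. Hence \eqref{eq:pure} holds if every curve on $X$ meets $Y$. This is the case on a del Pezzo surface. It is also the case on the blow-up of $r$ very general points of a smooth cubic, where $\Pic X\to\Pic Y$ is injective. Finally, the standard collection and its mutations are defined in the family over the space of all $r$-tuples of distinct points. By semicontinuity each of the countably many equalities \eqref{eq:pure} holds on a dense open subset of this space. So all of them hold on $X_r$.
\end{proof}

\section{The quadric}\label{sec:quadric}
We need the following special case of \cite[Theorem 2.6(2)]{NV1}; see \cite[Example 1.3]{NV1}. If $x,y$ freely generate a free group then the stabilizer of $(x,y,x,y)$ under \eqref{eq:hurwitz} is freely generated by $a_1=\sigma_1\sigma_2\sigma_1^{-1}$ and $a_2=\sigma_2\sigma_3\sigma_2^{-1}$.

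Let $\ee$ be the standard basis of $\Sigma_0$. The vectors $v(e_i)$ are $(1,0),(1,2),(1,0),(1,2)$. Since $\langle(1,0),(1,2)\rangle=2$, the two transvections generate a free group, by the usual ping-pong argument. Hence $G(\ee)\subset\langle a_1,a_2\rangle$.

For $i=1,2$ put $\delta_i=e_{i+2}-e_i$. Then $v(\delta_i)=0$ and $\chi(\delta_i,\delta_j)=2$ for all $i,j$. So $z\mapsto z-\chi(\delta_i,z)\delta_i$ is an isometric involution $\phi_i$ of $K_0(\Sigma_0)$ which preserves the rank. As $\delta_1,\delta_2$ are linearly independent, $\phi_1\phi_2$ has infinite order. In $\sigma_i^{-1}\ee$ the orthogonal classes $e_i,e_{i+2}$ are consecutive, and $\phi_i$ exchanges them while fixing the other two. Thus $a_i\ee=\phi_i\ee$.

It follows that a word in $a_1,a_2$ acts on $\ee$ as the reversed word in $\phi_1,\phi_2$. Since all $e_i$ have rank one, such an isometry fixes them up to sign only if it is the identity. So $G(\ee)$ is the normal closure of $a_1^2,a_2^2$ in $\langle a_1,a_2\rangle$, a free group of infinite rank. The conjugates of $a_i^2$ in $\langle a_1,a_2\rangle$ are among the generators of $N(\ee)$. This proves Theorem \ref{th:main}\eqref{it:num} for $\Sigma_0$.

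\section{Torsion arcs}
From now on $X=X_r$, so that $d=9-r$, and $\ee$ is the standard basis. We write $G=G(\ee)$ and $N=N(\ee)$. The definitions in \S\ref{sec:frames} and \S\ref{sec:graph} make sense for $\Sigma_0$ as well.

\subsection{Frames}\label{sec:frames}
Let $D$ be a closed disc with $n$ marked interior points and a base point $*\in\partial D$. A \emph{frame} is an isotopy class of systems $\beta=(\alpha_1,\ldots,\alpha_n)$ of arcs from $*$ to the marked points, disjoint away from $*$ and numbered in the order in which they leave $*$. Two consecutive members $\alpha_i,\alpha_{i+1}$ \emph{span} a disc with two marked points, namely a thin neighborhood of their union. We let $\sigma_i$ act on $\beta$ by the half twist of this disc which takes $\alpha_i$ to $\alpha_{i+1}$. It is standard that this gives a simply transitive action of $B_n$ on frames, commuting with the simply transitive action of the mapping class group of $D$.

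Fix a frame $\beta_0$ and attach the basis $b\ee$ to the frame $b\beta_0$. The class attached to a member $\alpha$ of a frame depends only on $\alpha$. Indeed, we can bring $\alpha$ to the first place without changing it or its class, and two frames starting with $\alpha$ differ by an element of $\langle\sigma_2,\ldots,\sigma_{n-1}\rangle$. We denote this class by $e(\alpha)$. Since the full twist acts on exceptional bases as the Serre operator or its inverse, the Dehn twist $t$ along $\partial D$ satisfies
\begin{equation}\label{eq:serre}
e(t\alpha)=e(\alpha)\otimes\Oscr(\pm K).
\end{equation}

A frame gives loops around the marked points whose product is the boundary loop, and $\sigma_i$ acts on them by \eqref{eq:hurwitz}. So there is a local system with fiber $\ZZ^2$ on the complement of the marked points whose monodromy around any $\alpha$ is $T_{v(e(\alpha))}$. Near a marked point $p$ it has a primitive invariant vector $\pm v_p$, and the local monodromy is $T_{v_p}$. Put $u=(0,1)$. The matrix $T_{(1,0)}T_u^3$ has trace $-1$ and hence order three. Therefore
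\[
T_{(1,0)}T_{(1,3)}T_{(1,6)}=(T_{(1,0)}T_u^3)^3\,T_u^{-9}=T_u^{-9},
\]
and by \eqref{eq:standard} the monodromy along $\partial D$ is $T_u^{-d}$. In particular $u$ extends to a flat section over $\partial D$.

Using $\beta_0$ we regard $G$ as the group of mapping classes $g$ with $e(g\alpha)=e(\alpha)$ for all $\alpha$. Then $N$ is generated by the $(2+h)$-th powers of the half twists along those arcs between marked points $p,q$ for which $h=|\langle v_p,v_q\rangle|$, computed by transport along the arc, is $0$ or $1$.

\subsection{The graph of torsion arcs}\label{sec:graph}
We now consider arcs from an arbitrary point of $\partial D$ (the \emph{foot}) to a marked point $p$, and we allow the foot to slide during isotopies. By \eqref{eq:serre} the class of such an arc is defined up to sign and twists by $K$. We call it a \emph{torsion arc} if this class has rank zero, or equivalently if transport along the arc takes $u$ to $\pm v_p$. For a torsion arc $\tau$ we normalize the class to have degree one and we let $c(\tau)\in\Pic X$ be its first Chern class. Then $c(\tau)^2=-1$. In particular there are no torsion arcs for $\PP^2$ or $\Sigma_0$. The group $G$ permutes the torsion arcs and preserves $c$.

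\begin{definition}
The graph $\Ascr$ has as vertices the $N$-orbits $[\tau]$ of torsion arcs. Two vertices are adjacent if they have disjoint representatives. The graph $\Cscr$ has as vertices the $(-1)$-curves on $X$, two of them being adjacent if they are disjoint.
\end{definition}

A \emph{pocket} is a subdisc $Z\subset D$ which meets $\partial D$ in an interval, contains exactly two marked points $p,q$, with $|\langle v_p,v_q\rangle|=1$ along the arc joining them in $Z$, and contains a torsion arc. The arcs in $Z$ from $Z\cap\partial D$ to a marked point form a sequence indexed by $\ZZ$, which is shifted by the half twist of $Z$. Up to sign their vectors have period three, and consecutive ones are independent. So the torsion arcs in $Z$ form one orbit under the cube of the half twist. They define a single vertex $[Z]$ of $\Ascr$.

If two consecutive members of a frame have classes $\Oscr(M),\Oscr(M+C)$, with $C$ a $(-1)$-curve, then they span a pocket $Z$ with $c[Z]=C$. Conversely, suppose that two consecutive members with classes $e,e'$ of rank one span a pocket $Z$. Then $e-\chi(e,e')e'$ has rank zero, so $\deg(e'-e)=\chi(e,e')=1$. Hence the classes are of the form $\Oscr(M),\Oscr(M+c[Z])$.

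\subsection{Cutting along a torsion arc}
We call a torsion arc \emph{good} if it is represented by the first member of a frame whose basis has the form
\begin{equation}\label{eq:good}
\gamma\bigl([\Oscr_C(-1)],\pi^*\ee'\bigr).
\end{equation}
Here $\gamma\in\Gamma_r$, the map $\pi:X\to X'$ contracts a $(-1)$-curve $C$, and $\ee'$ is a standard basis of $X'$. For $r\ge3$ we require moreover that $([\Oscr_C(-1)],\pi^*\ee')=\ee$. Goodness depends only on the vertex in $\Ascr$.

\begin{lemma}\label{lem:good}
If $r\le3$ then every torsion arc is good.
\end{lemma}
\begin{proof}
Take a frame starting with the arc. Its basis comes from a full exceptional collection, which by Theorem \ref{th:KO} starts with a line bundle on a $(-1)$-curve $C$. After a twist this is $\Oscr_C(-1)$, and the other members form a full exceptional collection on the del Pezzo surface $X'$. By Theorem \ref{th:KO} we may mutate them into a standard collection. For $r=3$ we use in addition that $W_3$ acts transitively on the presentations of $X_3$ as a blow-up of three ordered points.
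\end{proof}

\begin{lemma}\label{lem:cut}
Let $\tau$ be good, let $w\in W_r$ be the linear part of $\gamma$ in \eqref{eq:good}, and use primes for the objects attached to $X'$.
\begin{enumerate}
\item If $G'=N'$ then the stabilizer of $[\tau]$ in $G$ is $N$.
\item There is a surjection $j$ from the vertices of $\Ascr'$ to the neighbors of $[\tau]$ in $\Ascr$. It preserves adjacency, and $c\circ j=w\pi^*\circ c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be the first member of the frame, and let $D'$ be obtained by removing a thin neighborhood of $\alpha$ from $D$. The other members form a frame of $D'$. The map $\gamma\pi^*$ preserves $\chi$, the rank, and the degree of classes of rank zero. So $D'$ is a copy of the disc attached to $X'$, and $N'\subset N$.

(1) Let $g\in G$ fix $[\tau]$. After multiplying by an element of $N$ we may assume $g\tau=\tau$, i.e.\ $g\alpha=t^m\alpha$ for some $m$. Since $e(\alpha)$ has rank zero and degree one, it is not fixed by a non-trivial twist by a multiple of $K$. By \eqref{eq:serre} we get $m=0$. So $g$ is a mapping class of $D'$, and it lies in $G'=N'$.

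(2) Given a torsion arc in $D'$, slide its foot along $\partial D'$ into $\partial D$. The result is a torsion arc in $D$ disjoint from $\tau$, and all such arcs arise in this way. The only ambiguity is that the foot may be moved around $\alpha$. The two arcs before and after such a move differ by the square of the half twist of the disc which either of them spans with $\alpha$. This square lies in $N$, as both vectors are $\pm u$. So $j$ is well defined, and its properties are clear.
\end{proof}

\section{Arc diagrams}
\subsection{Definition}
A \emph{triangle} in $\ZZ^2$ is a set $\{\pm x,\pm y,\pm(x+y)\}$ where $x,y$ is a basis. Its three elements, taken up to sign, are its \emph{vertices}, and the pairs of vertices are its \emph{edges}. Two triangles are \emph{neighbors} if they share exactly one edge. This makes the triangles into the nodes of a trivalent tree, the Farey tree. For $v$ primitive, the triangles containing $v$ form a line in this tree, along which $T_v$ translates by one step. All other triangles are moved further. The vertices of a triangle have a cyclic order which is preserved by $\SL_2(\ZZ)$.

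Below we use triangles in the fibers of our local system. Fix a set $Q$ of $|d|$ points in $\partial D$. On $\partial D\setminus Q$ fix a flat family of triangles containing $u$ which moves one step, always in the same direction, at each point of $Q$. This is possible because the boundary monodromy is $T_u^{-d}$.

\begin{definition}
A \emph{diagram} is a compact one-dimensional submanifold $P\subset D$ together with a flat family of triangles on $D\setminus P$, such that:
\begin{itemize}
\item $\partial P$ consists of $Q$ and the marked points, and $P\cap\partial D=Q$;
\item on $\partial D\setminus Q$ the family is the given one;
\item the triangles on the two sides of any point of $P\setminus\partial P$ are neighbors.
\end{itemize}
\end{definition}

The components of $P$ are circles and arcs. We call an arc a \emph{chord}, a \emph{stem} or a \emph{floater} if it has respectively two, one or no ends on $\partial D$. The marked end of a stem is its \emph{tip}. The components of $D\setminus P$ are the \emph{faces}. The boundary of a face consists of \emph{banks}, which are sides of components of $P$, and \emph{corners}, which are either marked points or components of $\partial D\setminus Q$ (\emph{boundary corners}). The \emph{label} of a bank is the edge shared by the triangle of the face and the triangle across the bank. The label of a corner is $v_p$, respectively $u$. It is a vertex of the triangle of the face: at a marked point $p$ this is because $T_{v_p}$ moves the triangle to a neighbor.

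A \emph{bridge} is an arc $I$ in a face, joining points on banks whose labels agree under transport along $I$. The \emph{reconnection} $P_I$ is obtained by removing short intervals of $P$ around the ends of $I$ and inserting two parallel copies of $I$. The triangles across the two banks agree, and we extend them over the strip between these copies. So $P_I$ is a diagram. A reconnection is undone by another one.

\begin{lemma}\label{lem:corners}
Consider a face, or a region cut out of a face by a bridge. If it meets $\partial D$, assume $d>0$.
\begin{enumerate}
\item Along its boundary, the labels of successive banks run cyclically through the three edges of the triangle, and those of successive corners through its three vertices.
\item Its total number of corners is divisible by three.
\end{enumerate}
Here a bridge and the two pieces of bank which it joins count as a single bank.
\end{lemma}
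\begin{proof}
Walk along the boundary with the region on the left. At a corner with label $v$ and triangle $\Delta$, the triangles across the two banks are $T_v\Delta$ and $T_v^{-1}\Delta$. So the two labels are the two edges containing $v$. The monodromy around a marked point is $T_{v_p}$, and the monodromy around the collapsed point of the sphere $D/\partial D$ is $T_u^d$. Both are positive powers. Hence the label turns in the same direction at every corner, which proves (1). The holonomy of the cyclically ordered set of edges takes values in $\ZZ/3\ZZ$. Along a boundary component it is, up to a common sign, the number of corners. The sum over all boundary components vanishes, which proves (2).
\end{proof}

We will use the following two observations repeatedly.
\begin{enumerate}
\item[(W)] A path in a face which arrives near a floater can be prolonged, by winding around the floater, so as to end at a corner or on a bank with any prescribed vertex or edge of the triangle as its label. In particular a path coming from $\partial D$ can be made into a torsion arc, and a path coming from a bank can be made into a bridge.
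\item[(F)] Consider a disc containing at least two floaters, and paths to these floaters from a fixed interval in its boundary. Any two such paths are connected by a chain in which successive paths are disjoint and end on different floaters.
\end{enumerate}
The first follows from Lemma \ref{lem:corners}(1). For the second collapse the floaters to points. Every path belongs to a frame, any two frames are related by the $\sigma_i^{\pm1}$, and two frames related by $\sigma_i$ have a common member.

\subsection{Moves}
A \emph{move} is a reconnection, or the deletion or insertion of a circle which encloses no other part of the diagram. We do not distinguish between isotopic diagrams. A torsion arc is \emph{adapted} to $P$ if it has a representative which meets $P$ only in its marked end.

\begin{lemma}\label{lem:moves}
Diagrams exist, and every torsion arc is adapted to one. Any two diagrams are related by a sequence of moves.
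\end{lemma}
\begin{proof}
Let $D^\circ$ be $D$ with small open discs around the marked points removed. Consider the flat bundle of Farey trees over $D^\circ$. We use sections which on $\partial D$ run through the given triangles, crossing the midpoints of the edges of the tree at $Q$. On the circle around $p$ they are required to advance monotonically by one step along the line of triangles containing $v_p$. Since the tree is contractible, such boundary values extend to $D^\circ$. We may make the extension transverse to the midpoints. The preimage of the midpoints, prolonged radially to the marked points, is then a diagram. If a torsion arc ending in $p$ is given then we may also require the section to be a flat family of triangles along it, because a triangle containing $u$ is transported to one containing $v_p$.

Conversely every diagram comes from a section, which is a flat family of triangles outside a collar of $P$. Given two diagrams, we can make their sections agree on $\partial D^\circ$ by an isotopy which rotates the small discs. They are then homotopic relative to $\partial D^\circ$. For a generic homotopy the preimage of the midpoints is a surface in $D^\circ\times[0,1]$ on which the time is a Morse function. Its saddle points give reconnections, and its extrema give insertions and deletions of circles.
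\end{proof}

\subsection{Eliminating circles}
We call a bridge, and the corresponding reconnection, \emph{ordinary} if it joins two different arcs of $P$. The inverse of an ordinary reconnection is ordinary.

\begin{proposition}\label{prop:circles}
Diagrams without circles exist, and every torsion arc is adapted to one. Any two of them are related by a sequence of ordinary reconnections.
\end{proposition}
\begin{proof}
Let $k(P)$ be the number of circles. A reconnection lowers $k$ by one if the bridge joins a circle to another component. It raises $k$ by one if both ends are on one circle, or on the same side of one arc. It preserves $k$ if the bridge is ordinary, or if it is \emph{twisted}, by which we mean that it joins opposite sides of one arc. A twisted bridge forms a loop with the piece of the arc between its ends, and this loop encloses exactly one end of the arc. Suppose that it encloses no circles and $m$ entire floaters. Then Lemma \ref{lem:corners}(2) gives $3\mid 2m+1$, that is
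\begin{equation}\label{eq:twisted}
m\equiv1\pmod 3.
\end{equation}
By the same lemma the number of floaters inside an innermost circle is divisible by three. We define a \emph{reduction} of $P$ at an innermost circle as follows. If the circle is empty we delete it. Otherwise we reconnect along a bridge from the circle to a floater inside it, which exists by (W). A reduction lowers $k$ and does not disturb an adapted torsion arc. This proves the first assertion.

\medskip
\emph{Step 1. Any two reductions of $P$ are related by moves through diagrams with fewer than $k(P)$ circles.} Reductions at different circles commute. Now let $J,J'$ be bridges from the same circle. By (F) and (W) we may assume that they are disjoint and end on different floaters. Then $P_J$ and $P_{J'}$ are both related to $(P_J)_{J'}$ by ordinary reconnections.

\medskip
\emph{Step 2. Let $P\to P'$ be a move with $k(P')\le k(P)=k>0$. Then some reduction of $P$ is related, through diagrams with fewer than $k$ circles, to $P'$ or to a reduction of $P'$.} A deletion is itself a reduction, so let $P'=P_I$. Choose an innermost circle $C$ of $P$. Assume first that $C$ is empty. If $I$ has an end on $C$ then $P_I$ is isotopic to the deletion of $C$. If not, the two operations commute.

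Now assume that $C$ encloses floaters, hence at least three. We claim that there is a bridge $J$, disjoint from $I$, from $C$ to one of these floaters which $I$ does not touch. This is clear from (W) unless $I$ separates the face inside $C$. In that case $I$ is a twisted bridge on a floater, and by \eqref{eq:twisted} there is another floater inside $C$ and outside the loop. So the claim holds. The diagram $(P_I)_J=(P_J)_I$ is one move away from the reduction $P_J$ and from $P_I$, and it has at most $k(P_I)$ circles. If $k(P_I)<k$ we are done. Otherwise $I$ touches no circle and $(P_I)_J$ is a reduction of $P_I$.

\medskip
\emph{Step 3.} Connect two diagrams without circles by moves, using Lemma \ref{lem:moves}. If the maximum of $k$ along the way is positive then Steps 1 and 2 allow us to lower it. So we may assume that no circles occur, and it remains to get rid of twisted bridges. Let $I$ be one, on an arc $a$. By \eqref{eq:twisted} its loop encloses a floater. Inside the loop choose a bridge $J$ to this floater from the piece of $a$ between the ends of $I$. In $P_J$ the ends of $I$ lie on different arcs. Hence each step of $P\to P_J\to(P_J)_I\to P_I$ is an ordinary reconnection.
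\end{proof}

\subsection{Diagrams without circles}\label{sec:shapes}
From now on diagrams have no circles. Let $P$ have $\ell$ chords, $s$ stems and $f$ floaters. Then $2\ell+s=|d|$ and $s+2f=12-d$. In particular
\begin{equation}\label{eq:two}
f\ge2\qquad\text{if } d\le4.
\end{equation}

\begin{lemma}\label{lem:shapes}
Assume $d>0$. Then $f=6+\ell-d$ and $\ell\le3$. If the \emph{weight} of a face is the number of stems and floaters in it, then the faces are as follows.
\begin{itemize}
\item $\ell=0$: one face, of weight $6$.
\item $\ell=1$: two faces, of weights $1$ and $4$.
\item $\ell=2$: a face of weight $2$ between two faces of weight $1$.
\item $\ell=3$: a face of weight $0$ surrounded by three faces of weight $1$.
\end{itemize}
If $\ell=2$ and $f=0$ then the feet of the two stems in the middle face are consecutive points of $Q$.
\end{lemma}
\begin{proof}
We have $\ell+s+f=6$, which gives the formula for $f$. There are $12$ corners and each of the $\ell+1$ faces has at least three, so $\ell\le3$. A face of weight $m$ bounded by $q$ chords has $q+2m$ corners, and hence $m\equiv q\pmod 3$. Since the weights add up to $6-\ell$, this leaves only the listed cases.

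If the last assertion fails then the eight points of $Q$ are alternately ends of chords and feet of stems. The edges at successive points of $Q$ are $\{u,(1,i)\}$ for successive integers $i$. The tip of a stem is labeled by the vertex other than $u$. So the four stems give a frame with vectors $(1,i)$ in which all $i$ have the same parity. Then the form \eqref{eq:RR} takes only even values. But it takes the value $3$ on $\Oscr,\Oscr(H)$.
\end{proof}

\section{Connectivity}
In this section $r\ge1$. If $d\neq7$ we put $\Ascr^+=\Ascr$. If $d=7$ we add some edges. Suppose that three consecutive members of a frame have classes
\begin{equation}\label{eq:chain}
\Oscr(M),\quad\Oscr(M+C),\quad\Oscr(M+C+C'),
\end{equation}
where $C,C'$ are $(-1)$-curves with $C\cdot C'=1$. The first two and the last two span pockets $Z,Z'$, and we say that $[Z]$ and $[Z']$ are \emph{linked}. The graph $\Ascr^+$ is obtained from $\Ascr$ by joining linked vertices.

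\begin{proposition}\label{prop:connected}
The graph $\Ascr^+$ is connected.
\end{proposition}
This follows from Proposition \ref{prop:circles} and Lemmas \ref{lem:common} and \ref{lem:one} below.

\subsection{Consecutive stems}\label{sec:stems}
Assume $d>0$. We call two stems \emph{consecutive} if their feet are consecutive points of $Q$. A thin neighborhood of two such stems and of the corner between them is a pocket. Indeed, by Lemma \ref{lem:corners} the two tips are labeled by different vertices of the triangle. Moreover the arc which follows the boundary of the face, from the boundary corner before the first stem to the tip of the second, advances by three corners. So it is a torsion arc, and it is adapted to $P$.

A stem has rank one, since its ends are labeled by different vertices of a triangle. So for $d=7$ three consecutive stems have classes as in \eqref{eq:chain}, where $C,C'$ are $(-1)$-curves by Lemma \ref{lem:good}, and $C\cdot C'=1$ because $\chi(\Oscr(-C-C'))=0$. Their two pockets are therefore linked.

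\subsection{The effect of a reconnection}
Let $I$ be an ordinary bridge between arcs $a,a'$ of $P$. The tree $a\cup I\cup a'$ has four ends, which are cyclically ordered. The two paths in it between opposite ends are its \emph{diagonals}. Assume $d>0$. The two ends of an arc are labeled by the two different vertices of its edge. This holds both in $P$ and in $P_I$, and so opposite ends have the same label. A diagonal can be pushed off $P$, into the face containing $I$, and in the same way it can be pushed off $P_I$. We conclude:
\begin{enumerate}
\item[(D)] If $d>0$ then a diagonal from a point of $Q$ to a marked point is a torsion arc which is adapted to both $P$ and $P_I$.
\end{enumerate}

\begin{lemma}\label{lem:common}
If $I$ is an ordinary bridge then some torsion arc is adapted to both $P$ and $P_I$.
\end{lemma}
\begin{proof}
The graph $P\cup I$ is a forest, so every component of its complement meets $\partial D$. Suppose that some component of $P\cup I$ does not meet $\partial D$. It is a floater, or two floaters joined by $I$. We can reach it from $\partial D$ and wind around it as in (W). This gives a torsion arc which meets $P\cup I$ only in its end, and we are done. By \eqref{eq:two} this covers all $d\le4$.

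So we may assume that $d>0$ and that every component of $P\cup I$ meets $\partial D$. By (D) we may also assume that each diagonal has both ends in $Q$ or both ends marked. Then $a,a'$ are two chords, or two stems whose tips are opposite ends. In particular $f=0$, and $d=6+\ell$ is $6$, $7$ or $8$. Two chords only occur for $d=8$. By Lemma \ref{lem:shapes} they are then successive banks of the middle face, which is simply connected, so no bridge joins them.

Hence $I$ joins the left banks, or the right banks, of two stems. These lie in the unique face of weight greater than one, whose $6$, $4$ or $2$ stems are consecutive. If they are the $i$-th and the $j$-th stem then there are $2|j-i|$ corners between the two banks. So $|j-i|=3$. The two stems between them give a pocket as in \S\ref{sec:stems}, and its adapted torsion arc is disjoint from $I$.
\end{proof}

\subsection{The arcs adapted to one diagram}
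\begin{lemma}\label{lem:one}
The torsion arcs adapted to a diagram $P$ lie in one connected component of $\Ascr^+$.
\end{lemma}
\begin{proof}
Assume first $f=0$, so that $d\in\{6,7,8\}$. The faces are polygons. An adapted torsion arc joins a boundary corner to a tip, and the distance between these corners is divisible by three. So it lies in the face with $12$, $9$ or $6$ corners. The stems in this face are consecutive, and one reads off that the arc lies in the pocket of two consecutive stems. For $d=8$ there is one such pocket. For $d=7$ there are three, and the middle one is linked with the others. For $d=6$ there are six, cyclically arranged, and any two which are not successive are disjoint. In each case the claim follows.

Now assume $f>0$. If an adapted torsion arc $\tau$ ends at a tip then $P\cup\tau$ is a forest. So by (W) it is disjoint from an adapted torsion arc which ends on a floater. Hence we only need to consider arcs of the latter kind.

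Let $f\ge2$. Arcs in different faces are disjoint, so we are done if two faces contain floaters. Otherwise (F) and (W) connect the arcs which start from a given boundary corner. An arc to a floater does not separate the face, so it is disjoint from an arc from any other boundary corner of that face to another floater. This finishes the case $f\ge2$.

Let $f=1$, so that $d=5+\ell$. The face containing the floater is an annulus. The torsion arcs to the floater from a boundary corner $\kappa$ of this face lie in one pocket, and so define one vertex $\epsilon_\kappa$. If the face has weight one then there is only one $\kappa$. Three cases remain.

If $\ell=0$ or $\ell=1$ then the face contains five, respectively three, consecutive stems. So it has at least four boundary corners, and at least two of them lie between consecutive stems. The pocket at such a corner $\kappa$ is adjacent to $\epsilon_{\kappa'}$ for all $\kappa'\ne\kappa$. This connects all the $\epsilon_{\kappa'}$.

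If $\ell=2$ then the face has three boundary corners $\kappa_0,\kappa_1,\kappa_2$, where the $i$-th chord runs from $\kappa_0$ to $\kappa_i$. Choose a bridge $I$ from this chord to the floater. By (D) its diagonals represent $\epsilon_{\kappa_0}$ and $\epsilon_{\kappa_i}$, and they are adapted to $P_I$. Since $P_I$ has no floaters, they lie in one component by the first case.
\end{proof}

\section{Proof of Theorem \ref{th:main}\eqref{it:num}}\label{sec:proof}
We prove by induction on $r$ that
\begin{equation}\label{eq:claim}
G=N,\quad\text{all torsion arcs are good,}\quad\text{and } c:\Ascr\to\Cscr\text{ is an isomorphism.}
\end{equation}
For $\Sigma_0$ this holds by \S\ref{sec:quadric}, both graphs being empty. For $r\ge1$ the first assertion follows from the other two. Indeed, $G$ preserves $c$, so it fixes every vertex of $\Ascr$, and then $G=N$ by Lemma \ref{lem:cut}(1).

Note also that if $\tau$ is good then, by Lemma \ref{lem:cut}(2) and induction, $c$ maps the neighbors of $[\tau]$ bijectively to the neighbors of $c(\tau)$. So once all torsion arcs are known to be good, $c$ is a covering of graphs over every component of $\Cscr$ which it meets. For $r\le3$ this is the case by Lemma \ref{lem:good}, and $c$ is surjective by Theorem~\ref{th:KO}.

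\subsection{Degrees nine and eight}
Let $r=0$. By Lemma \ref{lem:shapes} a diagram has $\ell=3$ and $f=0$, so all faces are simply connected with three corners. Hence there are no ordinary bridges, and by Proposition \ref{prop:circles} there is only one diagram. An element of $G$ preserves the local system and therefore this diagram. It then fixes each of the three stems, and so it is trivial.

Let $r=1$. Then $\Cscr$ is a point, so $\Ascr$ has no edges. By Proposition \ref{prop:connected} it is a point as well.

\subsection{Degree seven}
Let $r=2$ and put $L=H-E_1-E_2$. The graph $\Cscr$ consists of the edge $\{E_1,E_2\}$ and the isolated vertex $L$. So $\Ascr$ consists of a set $V_1$ of disjoint edges and a set $V_0$ of isolated vertices. By Lemma \ref{lem:cut}(1) the group $G/N$ acts freely on both sets. A linked pair determines an element of $V_0\times V_1$. We will show that the elements so obtained form a single $G$-orbit. Then each element of $V_0$ is linked with at most one element of $V_1$, and conversely. As $\Ascr^+$ is connected, $V_0$ and $V_1$ are then singletons, which proves \eqref{eq:claim}.

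Let $\Lambda(M;C,C')\subset V_0\times V_1$ be the set of elements coming from the classes \eqref{eq:chain}. It is not empty, by Theorem \ref{th:KO}. We claim that it is one $G$-orbit. We may assume that the three arcs are the first three members of their frame. The last two classes then form an exceptional basis of a fixed lattice of rank two. All exceptional bases of such a lattice are related by mutations, as one sees by the usual descent on the equation $x^2+hxy+y^2=1$. So any two of our frames can be given the same basis, and then they differ by an element of $G$.

Next we claim that
\begin{align}
\Lambda(M;C,C')&=\Lambda(M+K;C,C'),\label{eq:L1}\\
\Lambda(M;C,C')&=\Lambda(M+C;C',C),\label{eq:L2}\\
\Lambda(M-E_1;E_1,L)&=\Lambda(M;L,E_2).\label{eq:L3}
\end{align}
In each case it suffices to find a common element. For \eqref{eq:L1} we use \eqref{eq:serre}. For \eqref{eq:L2} we mutate the three arcs twice:
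\[
(\alpha_1,\alpha_2,\alpha_3)\mapsto(\alpha_2,\tau,\alpha_3)\mapsto(\alpha_2,\alpha_3,\alpha_4).
\]
Here $\tau$ is a torsion arc in the pocket spanned by $\alpha_1,\alpha_2$, with class $e(\alpha_2)-e(\alpha_1)$. By \eqref{eq:RR} we have $\chi(e(\tau),e(\alpha_3))=-1$, so $\alpha_4$ has the class $\Oscr(M+2C+C')$. The pocket spanned by $\alpha_3,\alpha_4$ is also spanned by $\tau,\alpha_3$, so it defines the vertex $[\tau]$ again. Thus the first and the last triple give the same linked pair. For \eqref{eq:L3} we use the exceptional collection
\[
\Oscr(M-E_1),\quad\Oscr(M),\quad\Oscr(M+L),\quad\Oscr(M+L+E_2).
\]
By Theorem \ref{th:KO} it comes from four consecutive members of a frame. These span three pockets. After separating the feet, the first and the last pocket are disjoint, and so they define the same element of $V_1$.

By \eqref{eq:L2} and \eqref{eq:L3} the orbit $\lambda(M):=\Lambda(M;L,E_i)$ does not depend on $i$, and every $\Lambda(M';C,C')$ is of this form. By \eqref{eq:L1} and \eqref{eq:L2} the function $\lambda$ is invariant under translation by $K$, $L+E_1$ and $L+E_2$. These classes generate $\Pic X_2$. So $\lambda$ is constant, as required.

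\subsection{Degree six}
Let $r=3$. The $(-1)$-curves form a hexagon $C_1,\ldots,C_6$ with sum $-K$. By Theorem \ref{th:KO} there is a frame with classes
\[
\Oscr,\quad\Oscr(C_1),\quad\Oscr(C_1+C_2),\quad\ldots,\quad\Oscr(C_1+\cdots+C_5).
\]
Spread out its feet along $\partial D$. The six pairs of cyclically consecutive arcs span pockets $Z_i$ with $c[Z_i]=C_i$, where for the last pair we use \eqref{eq:serre}. If $C_i$ and $C_j$ are disjoint then so are $Z_i$ and $Z_j$. Hence the covering $c:\Ascr\to\Cscr$ has a section. Since $\Ascr$ is connected, $c$ is an isomorphism.

\subsection{Degree at most five}
Let $r\ge4$. We first show that all torsion arcs are good. The first member of $\beta_0$ is good, so by Proposition \ref{prop:connected} it suffices to consider a neighbor of a good vertex $[\tau]$. By Lemma \ref{lem:cut}(2) it comes from a torsion arc for $X_{r-1}$, which is good by induction. So it is represented by the second member of a frame with basis $\gamma\gamma'\ee$, where $\gamma\in\Gamma_r$ and $\gamma'\in\Gamma_{r-1}\subset\Gamma_r$. After applying $\sigma_1$ it is the first member of a frame with basis $\gamma\gamma's_{r-1}\ee$. Hence it is good.

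Thus $c$ is a covering over the components which it meets. Moreover triangles lift to triangles, because $j$ preserves adjacency and $c'$ is an isomorphism. As $\Ascr$ is connected, \eqref{eq:claim} follows from the next lemma, and this finishes the proof of Theorem \ref{th:main}.

\begin{lemma}
If $r\ge4$ then the complex obtained from $\Cscr$ by filling in all triangles is connected and simply connected.
\end{lemma}
\begin{proof}
A word in $s_0,\ldots,s_{r-1}$ determines a path in $\Cscr$: apply its initial subwords to $E_r$ and omit repetitions. This is a path because $s_{r-1}$ takes $E_r$ to a neighbor and the other generators fix $E_r$. Since $W_r$ is transitive on the vertices, $\Cscr$ is connected.

The neighbors of $E_r$ are the $(-1)$-curves of $X_{r-1}$, and $W_{r-1}$ is transitive on them. So every path starting at $E_r$ comes from a word. Since $W_{r-1}$ is the stabilizer of $E_r$, every closed path comes from a word which is trivial in $W_r$. Hence it suffices to contract the paths given by the Coxeter relators. Those which do not involve $s_{r-1}$ give constant paths. The relators $s_{r-1}^2$ and $(s_is_{r-1})^2$ run along an edge and back. A relator $(s_is_{r-1})^3$ runs once around a triangle. This triangle is $\{E_r,E_{r-1},E_{r-2}\}$ if $i=r-2$, and $\{E_4,E_3,H-E_1-E_2\}$ if $r=4$ and $i=0$.
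\end{proof}

\end{document}
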